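\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={380pt,615pt},centering]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The majorant property and $\Lambda(p)$ sets]{On the majorant property and $\Lambda(p)$ sets\\ in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sets of frequencies have the Hardy--Littlewood majorant property. If $p>2$ is not an even integer, we prove that a subset of $\Z^d$ has the majorant property on $L^p([0,1]^d)$ if and only if it is a $\Lambda(p)$ set. More precisely, the majorant constant $B$ and the $\Lambda(p)$ constant $K$ of any set satisfy $K^{\sigma(p)-\ep}\ll B\le K$, uniformly in the set and in the dimension. The exponent $\sigma(p)>0$ is optimal, and it is attained by cubes and by random sets. We prove a parallel theorem for majorants with coefficients $0$ and $1$. As an application, the first $N$ integral points on the moment curve in $\R^d$ have majorant constant $O_\ep(N^\ep)$, for a given $p\ge2$, exactly when $p\le d(d+1)$ or $p$ is an even integer.
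\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the sets of frequencies on which the majorant inequality of Hardy and Littlewood is valid. For trigonometric polynomials $f,F$ on $\T^d=\R^d/\Z^d$, write $f\prec F$ if $|\wh f(n)|\le \wh F(n)$ for every $n\in\Z^d$. The inequality in question is
\begin{equation}\label{maj}
\|f\|_{L^p(\T^d)}\le B\,\|F\|_{L^p(\T^d)}\qquad\text{whenever } f\prec F.
\end{equation}
Hardy and Littlewood \cite{HL35} noted that it holds with $B=1$ for $p\in2\N$, and that $B=1$ is not admissible for $p=3$. Bachelis \cite{Bac73} proved that no constant is admissible when $p>2$, $p\notin2\N$. Mockenhaupt and Schlag \cite{MS09}, and independently Green and Ruzsa \cite{GR04} for $p=3$, showed that frequencies in $[1,N]$ can force $B$ to be a power of $N$.

These counterexamples live on product sets built for the purpose. What happens on a set of frequencies that is given in advance? Gressman, Guo, Pierce, Roos and Yung \cite{GGPRY21} proved that \eqref{maj} holds on a set with $B=1$ for all $p>0$ precisely when the set is affinely independent. They went on to ask how large a constant a given set in $\Z^d$ requires, and for which subsets of $[1,N]^d$ a constant of size $N^\ep$ is enough.

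There is one elementary reason for \eqref{maj} to hold when $p>2$. If all polynomials with frequencies in the set satisfy $\|f\|_p\le K\|f\|_2$, then $f\prec F$ implies
\begin{equation}\label{trivial}
\|f\|_p\le K\|f\|_2\le K\|F\|_2\le K\|F\|_p .
\end{equation}
We show that for $p\notin 2\N$ this is the only reason.

\subsection{Main results}

Let $\Ga\subset\Z^d$ be non-empty and let $p\ge2$. The \emph{majorant constant} $B_p(\Ga)$ is the least $B\le\infty$ such that \eqref{maj} holds for all $F$ with spectrum in $\Ga$. We say that $\Ga$ has the \emph{majorant property} on $L^p$ if $B_p(\Ga)<\infty$. The \emph{$\Lambda(p)$ constant} $K_p(\Ga)$ is the least $K\le\infty$ such that $\|f\|_p\le K\|f\|_2$ for all $f$ with spectrum in $\Ga$. Following Rudin \cite{Rud60}, $\Ga$ is a \emph{$\Lambda(p)$ set} if $K_p(\Ga)<\infty$.

\begin{thm}\label{thm_char}
Let $d\ge1$ and $p>2$, $p\notin2\N$. A non-empty set $\Ga\subset\Z^d$ has the majorant property on $L^p(\T^d)$ if and only if it is a $\Lambda(p)$ set.
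\end{thm}

Our second result is a quantitative form of Theorem \ref{thm_char} with the best possible exponent. It also covers \emph{idempotent} majorants, that is, those of the form $F=\sum_{n\in S}e(n\cdot x)$ with $S$ finite. Let $B_p^\circ(\Ga)$ and $K_p^\circ(\Ga)$ be the least constants such that
\[
\|f\|_p\le B_p^\circ(\Ga)\|F\|_p,\qquad \|f\|_p\le K_p^\circ(\Ga)\|F\|_2
\]
whenever $f\prec F$ and $F$ is an idempotent with spectrum in $\Ga$. In \S\ref{sec_pairs} we define two exponents $\sigma^\circ(p)\le\sigma(p)$ by an extremal problem for finite sequences.

\begin{thm}\label{thm_quant}
Let $p>2$, $p\notin2\N$, and write $\sigma=\sigma(p)$, $\sigma^\circ=\sigma^\circ(p)$. For every $\ep>0$, every $d\ge1$ and every finite non-empty $\Ga\subset\Z^d$,
\begin{align}
K_p(\Ga)^{\sigma-\ep}&\ll_{p,\ep}B_p(\Ga)\le K_p(\Ga),\label{main1}\\
K^\circ_p(\Ga)^{\sigma^\circ-\ep}&\ll_{p,\ep}B^\circ_p(\Ga)\le K^\circ_p(\Ga).\label{main2}
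\end{align}
Neither $\sigma$ nor $\sigma^\circ$ can be replaced by a larger number. Indeed, the cube $I_N=\{1,\dots,N\}^d$ satisfies $K_p(I_N)\asymp_{p,d} K_p^\circ(I_N)\asymp_{p,d} N^{d(1/2-1/p)}$ and
\begin{equation}\label{cube}
B_p(I_N)\ll_{p,d}K_p(I_N)^{\sigma},\qquad B^\circ_p(I_N)\ll_{p,d}K^\circ_p(I_N)^{\sigma^\circ}.
\end{equation}
\end{thm}

Thus, up to $\ep$ in the exponent, every set violates the majorant inequality at least as badly as an interval with the same $\Lambda(p)$ constant. The next result shows that the exponents are positive and locates them within a factor of $2$.

\begin{thm}\label{thm_size}
Let $p>2$, $p\notin2\N$, and let $\delta\in(0,1]$ be the distance from $p$ to $2\N$. Then
\[
\frac{\delta}{p(p-2)}\le\sigma^\circ(p)\le\sigma(p)\le\frac{\delta(2-\delta)}{p(p-2)} .
\]
\end{thm}

For instance, \eqref{main1} reads $K_3(\Ga)^{1/3-\ep}\ll_\ep B_3(\Ga)\le K_3(\Ga)$ when $p=3$. In this case the upper bound is also attained, up to a constant, by sets with arbitrarily large $K_3$ (see \S\ref{sec_upper_attained}).

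We can now answer the question about $N^\ep$ losses.

\begin{cor}\label{cor_eps}
Fix $d\ge1$ and $p>2$, $p\notin2\N$. For non-empty sets $\Ga_N\subset I_N$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $B_p(\Ga_N)\ll_\ep N^\ep$ for every $\ep>0$;
\item[(ii)] $B^\circ_p(\Ga_N)\ll_\ep N^\ep$ for every $\ep>0$;
\item[(iii)] $K_p(\Ga_N)\ll_\ep N^\ep$ for every $\ep>0$.
\end{enumerate}
\end{cor}

Next, we find the size of the majorant constant of a typical set. It agrees with the lower bound in \eqref{main1} at every polynomial density.

\begin{thm}\label{thm_random}
Fix $d\ge1$, $p>2$ with $p\notin2\N$, $0<\rho\le d$ and $\ep>0$. Put $\nu=\max\{0,\rho/2-d/p\}$. Let $\Ga$ contain each point of $I_N$ independently with probability $N^{\rho-d}$. Then with probability tending to $1$ as $N\to\infty$,
\[
N^{\nu\sigma(p)-\ep}\le B_p(\Ga)\ll_{p,d}N^{\nu\sigma(p)}(\log N)^{3/2}.
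\]
\end{thm}

Finally, we turn to the moment curve $\gamma(t)=(t,t^2,\dots,t^d)$. Bennett and Bez \cite{BB12} proved the majorant property on the parabola for $2\le p\le4$, and \cite{GGPRY21} extended this to $\gamma$ for $2\le p\le2d$. The positive statements below follow from \eqref{trivial} and the deep $\Lambda(p)$ estimates of \cite{BDG16} and \cite{DFGGL26}. What is new is that no further exponents are possible.

\begin{cor}\label{cor_moment}
Let $d\ge2$, $p\ge2$ and $\Ga_N=\{\gamma(1),\dots,\gamma(N)\}$.
\begin{enumerate}
\item[(i)] If $p\le d(d+1)$ or $p\in2\N$, then $B_p(\Ga_N)\ll_{p,d,\ep}N^\ep$ for all $\ep>0$.
\item[(ii)] For any other $p$, let $0<\eta<\sigma^\circ(p)\big(\frac12-\frac{d(d+1)}{2p}\big)$. For all large $N$ there are a non-empty set $S\subset\{1,\dots,N\}$ and signs $a_n=\pm1$ such that
\[
\Big\|\sum_{n\in S}a_ne(\gamma(n)\cdot x)\Big\|_p\ge N^{\eta}\,\Big\|\sum_{n\in S}e(\gamma(n)\cdot x)\Big\|_p .
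\]
\item[(iii)] The parabola $\{(n,n^2):n\in\Z\}$ has the majorant property on $L^p(\T^2)$ if and only if $p<6$ or $p\in2\N$.
\end{enumerate}
\end{cor}

\subsection{Relation to earlier work and open problems}

Two versions of the majorant constant appear in \cite{GGPRY21} and in the earlier literature. The first allows arbitrary majorants, and is our $B_p(\Ga)$. The second fixes the single majorant $F=\sum_{n\in\Ga}e(n\cdot x)$; call it the \emph{flat} constant of $\Ga$. Then $B_p^\circ(\Ga)$ is the largest flat constant of a finite subset of $\Ga$. Our theorems describe the first version, and the second version for all subsets at once. They do not describe the flat constant of one individual set. For suitable sets, a bound of size $N^\ep$ for that constant would imply the local restriction conjecture \cite{Moc96,GR04}.

The flat constant is known to be small for several sets that are far from being $\Lambda(p)$, such as the primes \cite{Gre05}, random sets \cite{MS09} and the sparse sets of \cite{KMT16}. Theorem \ref{thm_quant} shows that results of this kind cannot extend to all subsets (see \S\ref{sec_dense}). It also shows that the worst flat constant in $\{1,\dots,N\}$ is $N^{(1/2-1/p)\sigma^\circ(p)+o(1)}$.

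The closest precedent we know for Theorem \ref{thm_char} is a theorem of Ebenstein \cite{Ebe74}, which characterizes $\Lambda(p)$ sets by the \emph{exact} majorant property. That property amounts to the reverse inequality $\|\sum|\wh f(n)|e(n\cdot x)\|_p\ll\|f\|_p$, and the characterization holds for even $p$ as well. Theorem \ref{thm_char} is false for even $p$, so its proof has to use the parity of the exponent.

The proof runs as follows. If $K_p(\Ga)$ is large, some polynomial with spectrum in $\Ga$ has its $L^p$ mass on a very small set. Random translates of this polynomial are nearly disjoint, so their linear combinations behave like sequences in $\ell^p(\Z^m)$. A counterexample to the majorant inequality for sequences can therefore be transplanted into $\Ga$. We repeat the operation until the $L^2$ norm catches up with the $L^p$ norm.

Several ingredients are borrowed. Finding copies of $\ell^p$ in a subspace of $L^p$ on which the $L^p$ and $L^2$ norms are inequivalent goes back to Kadec and Pe{\l}czy\'nski \cite{KP62}. Translates of concentrated polynomials were used for $\Lambda(p)$ sets with $p<2$ by Hare \cite{Har88}. The majorant problem on noncompact groups was studied in \cite{Rai78,LS79}. Taking products of one counterexample is an idea of Katznelson, used in \cite{Bac73,GR04,MS09}. We give further attributions where they arise.

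We leave open the exact value of $\sigma(p)$ for general $p$, whether $\sigma(p)=\sigma^\circ(p)$ always holds, and the exact rate of growth in Corollary \ref{cor_moment}(ii).

\subsection{Notation}

We write $e(t)=e^{2\pi it}$ and $\wh f(n)=\int_{\T^d}f(x)e(-n\cdot x)\,dx$. The spectrum of $f$ is the support of $\wh f$. For a finitely supported $c:\Z^m\to\C$ we write $\wh c(\omega)=\sum_jc(j)e(j\cdot\omega)$, $\omega\in\T^m$. Norms on tori are taken with respect to the Haar probability measure, and norms on $\Z^m$ with respect to counting measure. The notation $X\ll Y$ means $X\le CY$, with the dependence of $C$ shown by subscripts or stated in the text, and $X\asymp Y$ means $X\ll Y\ll X$.

Coefficients are complex. Requiring them to be real, as in \cite{GGPRY21}, changes $B_p$ and $B_p^\circ$ by a factor of at most $2$, as one sees by separating real and imaginary parts.

\section{Preliminaries}

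Throughout this section $p>2$.

\subsection{Elementary comparisons}

\begin{lemma}\label{lem_basic}
Let $\Ga\subset\Z^d$ be finite and non-empty.
\begin{enumerate}
\item[(a)] $1\le B_p^\circ(\Ga)\le B_p(\Ga)\le K_p(\Ga)\le|\Ga|^{1/2-1/p}$ and $B_p^\circ(\Ga)\le K_p^\circ(\Ga)\le K_p(\Ga)$.
\item[(b)] $K_p(\Ga)\ll(\log2|\Ga|)^{1/2}K_p^\circ(\Ga)$.
\item[(c)] If $\Ga\subset\prod_{i=1}^d[1,N_i]$, then $K_p^\circ(\Ga)\gg_d|\Ga|^{1/2}(N_1\cdots N_d)^{-1/p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definitions, from \eqref{trivial}, and from the bounds $\|f\|_p\le\|f\|_2^{2/p}\|f\|_\infty^{1-2/p}$ and $\|f\|_\infty\le|\Ga|^{1/2}\|f\|_2$.

For (b), let $f$ have spectrum in $\Ga$ and $\|f\|_2=1$. For integers $0\le i\le\log_2|\Ga|$, let $S_i=\{n:2^{-i-1}<|\wh f(n)|\le2^{-i}\}$. The remaining coefficients have modulus at most $1/|\Ga|$. Hence $\|f\|_p\le1+K_p^\circ(\Ga)\sum_i2^{-i}|S_i|^{1/2}$. Now apply Cauchy--Schwarz and $\sum_i4^{-i}|S_i|\le4$.

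For (c), note that $|\sum_{n\in\Ga}e(n\cdot x)|\ge|\Ga|/2$ if $|x_i|\le1/(6dN_i)$ for all $i$.
\end{proof}

\subsection{Majorant pairs and the two exponents}\label{sec_pairs}

A \emph{majorant pair} consists of two non-zero finitely supported functions $c,C:\Z^m\to\C$, for some $m\ge1$, such that $|\wh c|\le\wh C$ everywhere on $\T^m$. We write $c\prec C$ for this relation too.

If $G$ is a trigonometric polynomial or a finitely supported sequence with $\wh G\ge0$, put
\[
\|G\|_\circ=\big(\|\wh G\|_1\|\wh G\|_\infty\big)^{1/2}.
\]
This quantity is positively homogeneous, and $\|G\|_2\le\|G\|_\circ$ by Plancherel's theorem. Equality holds when $G$ is an idempotent. We never use a triangle inequality for $\|\cdot\|_\circ$. To treat the two halves of Theorem \ref{thm_quant} together, we let $\|\cdot\|_*$ stand for either $\|\cdot\|_2$ or $\|\cdot\|_\circ$.

Every majorant pair satisfies
\begin{equation}\label{pair_basic}
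\|c\|_p\le\|c\|_2\le\|C\|_2\le\|C\|_*,\qquad\|C\|_p\le\|C\|_*.
\end{equation}
Consider the set of $s\in[0,1]$ such that
\begin{equation}\label{def_sigma}
\|c\|_p\le\|C\|_p^{1-s}\|C\|_*^{s}\qquad\text{for all $m$ and all majorant pairs on $\Z^m$}.
\end{equation}
This set is closed, and it contains $1$ by \eqref{pair_basic}. Let $\sigma^*$ be its least element. We define $\sigma(p)$ to be $\sigma^*$ for the choice $\|\cdot\|_2$, and $\sigma^\circ(p)$ to be $\sigma^*$ for the choice $\|\cdot\|_\circ$. Since $\|C\|_2\le\|C\|_\circ$, we have $\sigma^\circ(p)\le\sigma(p)$.

\begin{lemma}\label{lem_tensor}
If $0\le s<\sigma^*$, there is a majorant pair with $\|c\|_p\ge4\|C\|_p^{1-s}\|C\|_*^s$.
\end{lemma}

\begin{proof}
Some pair violates \eqref{def_sigma}. Its $r$-th tensor power is a majorant pair on $\Z^{mr}$, and each of the three quantities is raised to the power $r$. Take $r$ large.
\end{proof}

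\subsection{Three classical facts}

First, for an integer $R\ge1$ let $\Delta_R(j)=\max\{0,1-|j|/R\}$, $j\in\Z$. Then $\wh{\Delta_R}$ is the Fej\'er kernel, and
\begin{equation}\label{fejer}
0\le\wh{\Delta_R}\le R,\qquad\sum_{n\bmod R}\wh{\Delta_R}(\omega+n/R)=R.
\end{equation}

Second, the Marcinkiewicz--Zygmund inequalities \cite[Ch.~X, Thm.~7.5]{Zyg59}, applied in each variable, state the following. If $g$ has spectrum in $[-N,N]^d$, $Q=2N+1$ and $1<r<\infty$, then
\begin{equation}\label{MZ}
\sum_{j\in(\Z/Q\Z)^d}|g(j/Q)|^r\asymp_{r,d}Q^d\|g\|_r^r .
\end{equation}

Third, Rosenthal's inequality \cite{Ros70} states that independent random variables $X_n$ of mean zero satisfy
\begin{equation}\label{rosenthal}
\E\Big|\sum_nX_n\Big|^p\ll_p\Big(\sum_n\E|X_n|^2\Big)^{p/2}+\sum_n\E|X_n|^p .
\end{equation}

\section{A reduction to an amplification principle}

The lower bounds in Theorem \ref{thm_quant} come from the following proposition. It converts a large ratio between the $L^p$ and $L^2$ norms into a violation of the majorant inequality, without introducing new frequencies.

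\begin{prop}[Amplification]\label{prop_amp}
Let $p>2$ and $0<s<\sigma^*$. There is a constant $\kappa=\kappa(p,s)>0$ with the following property. Let $d\ge1$ and $K\ge1$, and let $f\prec F$ be trigonometric polynomials on $\T^d$ with
\begin{equation}\label{amp_hyp}
\|F\|_*\le1,\qquad\|F\|_p\le K,\qquad\|f\|_p\ge K/2 .
\end{equation}
Then there are $f'\prec F'$, with $F'\ne0$ and the spectrum of $F'$ contained in that of $F$, such that
\begin{equation}\label{amp_concl}
\|f'\|_p\ge\kappa K^s\big(\|F'\|_p+\|F'\|_*\big).
\end{equation}
\end{prop}

We prove the proposition in \S\ref{sec_amp}. Granting it, and granting the positivity of the exponents (Theorem \ref{thm_size}, proved independently in \S\ref{sec_size}), we deduce the main results.

\begin{proof}[Proof of \eqref{main1}]
The upper bound is part of Lemma \ref{lem_basic}. For the lower bound we may assume $\ep<\sigma$. Put $K=K_p(\Ga)$, and choose $f$ with spectrum in $\Ga$ such that $\|f\|_2=1$ and $\|f\|_p\ge K/2$. Let $F=\sum_n|\wh f(n)|e(n\cdot x)$. Then $\|F\|_2=1$, and so $\|F\|_p\le K$. Apply Proposition \ref{prop_amp} with $\|\cdot\|_*=\|\cdot\|_2$ and $s=\sigma-\ep$. It gives $B_p(\Ga)\ge\kappa K^s$.
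\end{proof}

\begin{proof}[Proof of \eqref{main2}]
Again only the lower bound needs proof, and we may assume $\ep<\sigma^\circ$. Put $K=K_p^\circ(\Ga)$. Choose a non-empty $S\subset\Ga$ and $|a_n|\le1$ such that
\[
f=|S|^{-1/2}\sum_{n\in S}a_ne(n\cdot x),\qquad F=|S|^{-1/2}\sum_{n\in S}e(n\cdot x)
\]
satisfy $\|f\|_p\ge K/2$. Then $\|F\|_\circ=1$ and $\|F\|_p\le K$. Proposition \ref{prop_amp}, with $\|\cdot\|_*=\|\cdot\|_\circ$ and $s=\sigma^\circ-\ep$, gives $f'\prec F'$ satisfying \eqref{amp_concl}.

It remains to replace $F'$ by an idempotent. Write $A_n=\wh{F'}(n)$ and rescale the pair so that $\max_nA_n=1$. Then $\mu=\sum_nA_n$ satisfies $\mu\ge1$ and $\mu^{1/2}=\|F'\|_\circ$. For $n$ in the spectrum of $F'$, let $\xi_n\in\{0,1\}$ be independent random variables with mean $A_n$, and put
\[
g=\sum_n\xi_n\frac{\wh{f'}(n)}{A_n}e(n\cdot x),\qquad G=\sum_n\xi_ne(n\cdot x).
\]
For every outcome, $G$ is an idempotent with spectrum in $\Ga$, and $g\prec G$. Also $\E g=f'$ and $\E G=F'$. Applying \eqref{rosenthal} for each $x$ and integrating gives
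\[
\E\|G-F'\|_p^p\ll_p\mu^{p/2}+\mu\ll\mu^{p/2}.
\]
Therefore
\[
\|f'\|_p\le\E\|g\|_p\le B_p^\circ(\Ga)\,\E\|G\|_p\ll_pB_p^\circ(\Ga)\big(\|F'\|_p+\|F'\|_\circ\big).
\]
Comparing with \eqref{amp_concl}, we obtain $B_p^\circ(\Ga)\gg_{p,s}K^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_char} and Corollary \ref{cor_eps}]
The constants $B_p(\Ga)$ and $K_p(\Ga)$ are the suprema of the same constants over the finite subsets of $\Ga$. So Theorem \ref{thm_char} follows from \eqref{main1} with $\ep=\sigma/2$.

In Corollary \ref{cor_eps}, Lemma \ref{lem_basic}(a) shows that (iii) implies (i) and that (i) implies (ii). Finally, (ii) implies (iii) by \eqref{main2} with $\ep=\sigma^\circ/2$ and Lemma \ref{lem_basic}(b).
\end{proof}

\section{Proposition \ref{prop_amp}: random translates}\label{sec_amp}

\subsection{Initial setup}

Let $y=(y_1,\dots,y_m)$, where $y_1,\dots,y_m$ are independent and uniformly distributed in $\T^d$. For $j\in\Z^m$ and $n\in\Z^d$, write
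\[
jy=j_1y_1+\dots+j_my_m\in\T^d,\qquad n\cdot y=(n\cdot y_1,\dots,n\cdot y_m)\in\T^m .
\]
If $j\ne0$, then $jy$ is uniformly distributed in $\T^d$. If $n\ne0$, then $n\cdot y$ is uniformly distributed in $\T^m$.

For a finitely supported $c:\Z^m\to\C$, define
\[
T_{c,y}f(x)=\sum_{j\in\Z^m}c(j)f(x+jy).
\]
This operator is a Fourier multiplier:
\begin{equation}\label{multiplier}
\wh{T_{c,y}f}(n)=\wh c(n\cdot y)\,\wh f(n).
\end{equation}
Hence it does not enlarge the spectrum. Moreover, if $c\prec C$ and $f\prec F$, then $T_{c,y}f\prec T_{C,y}F$ for every $y$.

The next lemma says that $T_{c,y}$ multiplies the $L^p$ norm by about $\|c\|_p$, provided that the $L^p$ norm is much larger than the $L^2$ norm.

\begin{lemma}\label{lem_translates}
Let $p>2$ and $\eta>0$, and let $c:\Z^m\to\C$ be non-zero and finitely supported. There is a constant $D_0=D_0(c,p,\eta)$ such that for every $d$ and every trigonometric polynomial $f$ on $\T^d$,
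\[
\E\,\Big|\,\|T_{c,y}f\|_p-\|c\|_p\|f\|_p\Big|\le\eta\|f\|_p+D_0\|f\|_2 .
\]
\end{lemma}

\begin{proof}
We may assume $\|f\|_2=1$. Let $J$ be the support of $c$. For a parameter $t>0$, let $U=\{x:|f(x)|>t\}$, so that $|U|\le t^{-2}$. Define the random set
\[
V=\{x\in U:\ x+(j'-j)y\notin U\text{ for all distinct }j,j'\in J\},
\]
and let $g=f\mathbf 1_V$. If $x+jy\in V$ for some $j\in J$, then $x+j'y\notin U$ for every other $j'\in J$. So for each $x$, at most one of the numbers $g(x+jy)$, $j\in J$, is non-zero. It follows that $\|T_{c,y}g\|_p=\|c\|_p\|g\|_p$. By the triangle inequality,
\[
\Big|\,\|T_{c,y}f\|_p-\|c\|_p\|f\|_p\Big|\le\|T_{c,y}(f-g)\|_p+\|c\|_p\|f-g\|_p\le2\|c\|_1\|f-g\|_p .
\]

The integral of $|f|^p$ over the complement of $U$ is at most $t^{p-2}$. A fixed $x\in U$ lies outside $V$ with probability at most $|J|^2|U|$, since each $(j'-j)y$ is uniformly distributed. Hence
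\[
\E\|f-g\|_p^p\le t^{p-2}+|J|^2t^{-2}\|f\|_p^p ,
\]
and consequently $\E\|f-g\|_p\le t^{1-2/p}+(|J|/t)^{2/p}\|f\|_p$. Choose $t$ so that $2\|c\|_1(|J|/t)^{2/p}=\eta$, and put $D_0=2\|c\|_1t^{1-2/p}$.
\end{proof}

\subsection{One step}

\begin{lemma}\label{lem_step}
Let $p>2$ and let $c\prec C$ be a majorant pair. There is a constant $D=D(c,C,p)\ge1$ with the following property. For every $d$, and all $f\prec F$ on $\T^d$ with $\wh F(0)=0$, there exists $y$ such that
\begin{align}
\|T_{c,y}f\|_p&\ge\tfrac12\|c\|_p\|f\|_p-D\|F\|_*,\label{step1}\\
\|T_{C,y}F\|_p&\le2\|C\|_p\|F\|_p+D\|F\|_*,\label{step2}\\
\|T_{C,y}F\|_*&\le2\|C\|_*\|F\|_*.\label{step3}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem_translates} to $c$ with $\eta=\|c\|_p/16$, and to $C$ with $\eta=\|C\|_p/16$. Let $D\ge1$ be at least $8$ times each of the two resulting constants. Since $\|f\|_2\le\|F\|_2\le\|F\|_*$, Markov's inequality shows that each of \eqref{step1} and \eqref{step2} fails with probability at most $1/8$.

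Since $\wh F(0)=0$, the point $n\cdot y$ is uniformly distributed for every $n$ in the spectrum of $F$. By \eqref{multiplier}, therefore, $\E\|T_{C,y}F\|_2^2=\|C\|_2^2\|F\|_2^2$. For the same reason,
\[
\E\|\wh{T_{C,y}F}\|_1=\|\wh C\|_1\|\wh F\|_1,
\]
while $\|\wh{T_{C,y}F}\|_\infty\le\|\wh C\|_\infty\|\wh F\|_\infty$ for every $y$. So for both meanings of $\|\cdot\|_*$,
\[
\E\|T_{C,y}F\|_*^2\le\|C\|_*^2\|F\|_*^2 .
\]
Thus \eqref{step3} fails with probability at most $1/4$. All three inequalities hold together with probability at least $1/2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_amp}}

Fix a pair $c\prec C$ as in Lemma \ref{lem_tensor}, rescaled so that $\|C\|_*=1/2$. Put $\alpha=\|c\|_p/2$ and $\beta=2\|C\|_p$. The inequality of Lemma \ref{lem_tensor} becomes $\alpha\ge\beta^{1-s}$, and \eqref{pair_basic} gives $\alpha\le1/4$ and $\beta\le1$. Hence
\begin{equation}\label{albe}
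0<\beta\le\beta^{1-s}\le\alpha\le1/4 .
\end{equation}
Let $D$ be the constant from Lemma \ref{lem_step}, and put
\[
\kappa=\frac18\Big(\frac{\beta}{8D}\Big)^s .
\]
All these choices depend only on $p$ and $s$.

Let $f\prec F$ satisfy \eqref{amp_hyp}. If $K<8D$, we take $f'=F'=e(n\cdot x)$ for any $n$ in the spectrum of $F$. So assume $K\ge8D$. Multiplying $f$ and $F$ by a common character, we may also assume $\wh F(0)=0$.

Start from $(f_0,F_0)=(f,F)$ and apply Lemma \ref{lem_step} repeatedly, with a new $y$ at each step. This produces polynomials $f_r\prec F_r$ whose spectra lie in that of $F$, and which satisfy
\[
\|F_r\|_*\le1,\qquad\|F_{r+1}\|_p\le\beta\|F_r\|_p+D,\qquad\|f_{r+1}\|_p\ge\alpha\|f_r\|_p-D .
\]
Summing geometric series and using \eqref{albe}, we find
\[
\|F_r\|_p\le\beta^rK+2D,\qquad\|f_r\|_p\ge\tfrac12\alpha^rK-2D .
\]
Let $r\ge0$ be the largest integer with $\beta^rK\ge8D$. Since $D\ge1$ and $\alpha\ge\beta$,
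\[
\|F_r\|_p+\|F_r\|_*\le2\beta^rK,\qquad\|f_r\|_p\ge\tfrac14\alpha^rK .
\]
In particular $F_r\ne0$. The maximality of $r$ gives $\beta^{-r}>\beta K/(8D)$. Using \eqref{albe} once more,
\[
\frac{\|f_r\|_p}{\|F_r\|_p+\|F_r\|_*}\ge\frac18\Big(\frac\alpha\beta\Big)^r\ge\frac18\beta^{-sr}\ge\kappa K^s .
\]
The proposition follows with $(f',F')=(f_r,F_r)$. \qed

\section{Theorem \ref{thm_quant}: the case of cubes}

The estimate $K_p(I_N)\asymp K_p^\circ(I_N)\asymp N^{d(1/2-1/p)}$ follows from Lemma \ref{lem_basic}(a) and (c). The bounds \eqref{cube} come from the next lemma, which we use again for random sets.

\begin{lemma}\label{lem_cube}
If $p>2$, $f\prec F$, and the spectrum of $F$ lies in $I_N$, then
\[
\|f\|_p\ll_{p,d}\|F\|_p^{1-\sigma^*}\big(N^{d(1/2-1/p)}\|F\|_*\big)^{\sigma^*}.
\]
\end{lemma}

Since $\|F\|_2\le\|F\|_p$, the lemma gives the first bound in \eqref{cube}. It also gives the second, because $\|F\|_\circ=\|F\|_2$ for idempotents. As $K_p^\circ(I_N)\to\infty$, the exponents in \eqref{main1} and \eqref{main2} cannot be increased. So the lemma completes the proof of Theorem \ref{thm_quant}.

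\begin{proof}[Proof of Lemma \ref{lem_cube}]
We may assume $f\ne0$. Let $Q=2N+1$, and for $j\in\Z^d$ put
\[
w(j)=\prod_{i=1}^d\Delta_Q(j_i),\qquad c(j)=w(j)f(j/Q),\qquad C(j)=w(j)F(j/Q).
\]
Then $\wh c(\omega)=\sum_n\wh f(n)\wh w(\omega+n/Q)$, and similarly for $\wh C$. Since $\wh w\ge0$, we have $|\wh c|\le\wh C$.

Each residue class modulo $Q$ has at most $2^d$ representatives in the support of $w$, and it has one at which $w\ge2^{-d}$. So \eqref{MZ} gives, with constants depending on $p$ and $d$,
\[
\|c\|_p\gg Q^{d/p}\|f\|_p,\qquad\|C\|_p\ll Q^{d/p}\|F\|_p,\qquad\|C\|_2\ll Q^{d/2}\|F\|_2 .
\]
Also $\|\wh C\|_1=C(0)=\|\wh F\|_1$. The points of $I_N$ are distinct modulo $Q$, so \eqref{fejer} gives $\|\wh C\|_\infty\le Q^d\|\wh F\|_\infty$. Hence $\|C\|_\circ\le Q^{d/2}\|F\|_\circ$. Substituting these bounds into \eqref{def_sigma}, with $s=\sigma^*$, proves the lemma.
\end{proof}

\section{Theorem \ref{thm_size}: the size of the exponents}\label{sec_size}

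Write $p=2k+u$, where $k\ge1$ is an integer and $0<u<2$. Then $\delta=\min\{u,2-u\}$ and $\delta(2-\delta)=u(2-u)$.

\subsection{The upper bound}

We interpolate between the neighboring even exponents, as in \cite{Moc96} and \cite{GR04}. Let $c\prec C$ be a majorant pair with $\|C\|_p=1$. For each integer $l\ge1$, Plancherel's theorem identifies $\|c\|_{2l}^l$ with the $L^2$ norm of the $l$-fold convolution of $\wh c$. Hence $\|c\|_{2l}\le\|C\|_{2l}$. By H\"older's inequality,
\[
\|c\|_p^p\le\big(\|C\|_{2k}^{2k}\big)^{1-u/2}\big(\|C\|_{2k+2}^{2k+2}\big)^{u/2}.
\]
Here $\|C\|_{2k+2}\le\|C\|_p=1$. Another application of H\"older's inequality gives
\[
\|C\|_{2k}^{2k}\le\big(\|C\|_2^2\big)^{\frac{u}{p-2}}\big(\|C\|_p^p\big)^{\frac{2k-2}{p-2}}=\|C\|_2^{\frac{2u}{p-2}}.
\]
Thus $\|c\|_p^p\le\|C\|_2^{u(2-u)/(p-2)}$. This proves $\sigma(p)\le u(2-u)/(p(p-2))$.

\subsection{The lower bound}\label{sec_cone}

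We build a majorant pair from the cone over a rational normal curve, weighted by a quadratic character. The interaction between quadratic residues and the cone in $\F_q^3$ was used by Mockenhaupt and Tao \cite{MT04} to test restriction estimates. In this subsection, implied constants depend only on $p$.

Let $q$ be a large prime and let $\chi$ be the Legendre symbol modulo $q$. For $r\in\F_q^\times$ and $t\in\F_q$, put
\[
\xi_{r,t}=r(1,t,\dots,t^{2k})\in\F_q^{2k+1}.
\]
For $j=(j_0,\dots,j_{2k})\in\Z^{2k+1}$, let $P_j(X)=\sum_ij_iX^i\in\F_q[X]$. Then $j\cdot\xi_{r,t}=rP_j(t)$. Define
\[
\Phi(j)=\sum_{r,t}e(j\cdot\xi_{r,t}/q),\qquad\varphi(j)=\sum_{r,t}\chi(r)e(j\cdot\xi_{r,t}/q).
\]
Summing over $r$ first, we obtain
\[
\Phi(j)=q\big(\#\{t:P_j(t)=0\}-1\big),\qquad|\varphi(j)|=\sqrt q\,\Big|\sum_t\chi(P_j(t))\Big| ,
\]
where the second identity is the evaluation of a Gauss sum. Consequently
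\begin{align}
&\Phi(0)=q(q-1),\qquad|\Phi(j)|\le2kq\quad\text{if }P_j\ne0,\label{Phi}\\
&|\varphi(j)|\ge\sqrt q\,(q-k)\quad\text{if }P_j=bH^2,\ b\in\F_q^\times,\ H\text{ monic of degree }k.\label{phi}
\end{align}

Put $v=\min\{u,1\}$ and $R=\lceil q^v\rceil$, so that $2\le R\le q$. Let
\[
w(j)=\Delta_R(j_{2k})\prod_{i=0}^{2k-1}\Delta_q(j_i),\qquad c=w\varphi,\qquad C=w\Phi .
\]
Then $\wh C(\omega)=\sum_{r,t}\wh w(\omega+\xi_{r,t}/q)$, and $\wh c$ is the same sum weighted by $\chi(r)$. So $c\prec C$. We estimate the three quantities in \eqref{def_sigma}.

The support of $w$ has $O(q^{2k+v})$ points, and $j=0$ is the only one with $P_j=0$. Since $2k+v\le p$, \eqref{Phi} gives
\[
\|C\|_p^p\ll q^{2p}+q^{2k+v}q^p\ll q^{2p}.
\]

The first two coordinates of $\xi_{r,t}$ determine $r$ and $t$. Apply the identity in \eqref{fejer} in the first $2k$ variables, and the bound $\wh{\Delta_R}\le R$ in the last. This gives $\|\wh C\|_\infty\le q^{2k}R$. Since $\|\wh C\|_1=C(0)\le q^2$, we get
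\[
\|C\|_\circ\ll q^{k+1+v/2}.
\]

Finally, consider the polynomials $bH^2$ with $1\le b\le R/2$ and $H$ monic of degree $k$. They are distinct, and there are $q^k\lfloor R/2\rfloor\gg q^{k+v}$ of them. Each equals $P_j$ for some $j$ with $j_{2k}=b$ and $|j_i|<q/2$ for $i<2k$, and for this $j$ we have $w(j)\ge2^{-2k-1}$. By \eqref{phi} and the identity $v-u/2=\delta/2$,
\[
\|c\|_p^p\gg q^{3p/2+k+v}=q^{2p+\delta/2}.
\]

Insert these estimates into \eqref{def_sigma} with $s=\sigma^\circ(p)$, and let $q\to\infty$. We obtain
\[
2+\frac{\delta}{2p}\le2(1-s)+s\Big(k+1+\frac v2\Big).
\]
Therefore
\[
\sigma^\circ(p)\ge\frac{\delta}{p(2k-2+v)}\ge\frac{\delta}{p(p-2)},
\]
which completes the proof of Theorem \ref{thm_size}.

\subsection{The upper bound in Theorem \ref{thm_quant} is attained for $p=3$}\label{sec_upper_attained}

Take $k=1$ above, and let $\Ga\subset\Z^3$ consist of the representatives of the points $\xi_{r,t}$ in $(-q/2,q/2)^3$. Let $F$ and $f$ be the polynomials with spectrum $\Ga$ and coefficients $1$ and $\chi(r)$, respectively. By \eqref{MZ}, \eqref{Phi} and \eqref{phi}, we have $\|F\|_3^3\ll q^3$ and $\|f\|_3^3\gg q^{7/2}$. Hence $B_3^\circ(\Ga)\gg q^{1/6}$.

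On the other hand, a non-zero $z\in\F_q^3$ has at most $3q$ representations $z=\xi_{r,t}+\xi_{r',t'}$. Indeed, at most $q$ of them have $t=t'$. If $t\ne t'$, then $(t,t')$ determines $(r,r')$ and satisfies $z_2-(t+t')z_1+tt'z_0=0$, an equation with at most $2q$ solutions. So for $h$ with spectrum in $\Ga$, Cauchy--Schwarz gives $\|h^2\|_2^2\le(3q+1)\|h\|_2^4$. Since $\|h\|_3\le\|h\|_2^{1/3}\|h\|_4^{2/3}$, we get $K_3(\Ga)\ll q^{1/6}$. Thus all four constants of $\Ga$ are of size $q^{1/6}$.

\section{Theorem \ref{thm_random}: random sets}

Write $\theta=N^{\rho-d}$ and $\sigma=\sigma(p)$. With probability tending to $1$, we have $|\Ga|\ge N^\rho/2$. Then $K_p(\Ga)\gg_dN^\nu$ by Lemma \ref{lem_basic}, and the lower bound in Theorem \ref{thm_random} follows from \eqref{main1}.

For the upper bound, we dualize Lemma \ref{lem_cube} and transfer it from $I_N$ to $\Ga$. This use of the Hahn--Banach theorem is in the spirit of \cite{Gow10}. The transfer rests on a sampling estimate.

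\begin{lemma}\label{lem_sample}
With probability tending to $1$ as $N\to\infty$, the following holds for all $M>0$ and all $g,h\in L^1(\T^d)$ with $\|g\|_1,\|h\|_1\le M$. The function
\begin{equation}\label{psi}
\psi(n)=\max\{0,\ |\wh g(n)|-\re\wh h(n)\}
\end{equation}
satisfies
\[
\sum_{n\in\Ga}\psi(n)^2\ll_d\theta\sum_{n\in I_N}\psi(n)^2+M^2(\log N)^3 .
\]
\end{lemma}

We first finish the proof of the theorem, assuming that $\Ga$ satisfies the conclusion of the lemma. By the definition of $\nu$, we have $N^{d(1/2-1/p)}\le N^\nu\theta^{-1/2}$. So Lemma \ref{lem_cube} provides a number $M\ge1$, with $M\ll_{p,d}N^{\nu\sigma}$, such that
\begin{equation}\label{dense}
\|f\|_p\le M\big(\|F\|_p+\theta^{-1/2}\|F\|_2\big)
\end{equation}
whenever $f\prec F$ and the spectrum of $F$ lies in $I_N$.

Let $p'=p/(p-1)$ and fix $g$ with $\|g\|_{p'}\le1$. We claim that there are $h\in L^{p'}(\T^d)$ and $z\in\R^{I_N}$ such that
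\begin{equation}\label{HB}
\|h\|_{p'}\le M,\qquad\|z\|_2\le M\theta^{-1/2},\qquad|\wh g(n)|\le\re\wh h(n)+z_n\quad(n\in I_N).
\end{equation}
The vectors $(\re\wh h(n)+z_n)_{n\in I_N}$, with $h$ and $z$ subject to the first two conditions, form a compact convex subset of $\R^{I_N}$. Let $\mathcal C$ be the closed convex set of vectors that lie coordinatewise below one of them.

Suppose that $(|\wh g(n)|)_{n}\notin\mathcal C$. Then some $A\in\R^{I_N}$ satisfies
\[
\sum_nA_n|\wh g(n)|>\sup_{b\in\mathcal C}\sum_nA_nb_n .
\]
The supremum is finite, so $A_n\ge0$ for all $n$. Putting $F=\sum_nA_ne(n\cdot x)$, we see that the supremum equals the right-hand side of \eqref{dense}. But the left-hand side equals $\int f\overline g$ for a suitable $f\prec F$, so it is at most $\|f\|_p$. This contradicts \eqref{dense} and proves the claim.

Define $\psi$ by \eqref{psi}. By \eqref{HB}, we have $\sum_{n\in I_N}\psi(n)^2\le M^2/\theta$. Since $\|g\|_1,\|h\|_1\le M$, Lemma \ref{lem_sample} gives $\sum_{n\in\Ga}\psi(n)^2\ll_dM^2(\log N)^3$.

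Now let $f\prec F$, where $F$ has spectrum in $\Ga$. Then
\begin{align*}
\Big|\int f\overline g\,\Big|&\le\sum_{n\in\Ga}\wh F(n)|\wh g(n)|\le\re\sum_{n}\wh F(n)\wh h(n)+\sum_{n\in\Ga}\wh F(n)\psi(n)\\
&\ll_dM\|F\|_p+M(\log N)^{3/2}\|F\|_2\ll M(\log N)^{3/2}\|F\|_p .
\end{align*}
Taking the supremum over $g$ proves Theorem \ref{thm_random}.

\subsection{Proof of Lemma \ref{lem_sample}}

We use Maurey's empirical method, following its application to random Fourier samples by Rudelson and Vershynin \cite{RV08}. Implied constants depend only on $d$, and $N$ is large. By homogeneity we may take $M=1$, so that $0\le\psi\le2$. Let $\tau$ range over the $O(\log N)$ powers of $2$ in $[N^{-d},1]$.

We first approximate Fourier coefficients. If $\|g\|_1\le1$, then $\wh g(n)=\E\,\zeta e(-n\cdot X)$ for a random point $X\in\T^d$ and a random scalar $|\zeta|\le1$. Indeed, for $g\ne0$ we let $X$ have density $|g|/\|g\|_1$ and put $\zeta=\|g\|_1g(X)/|g(X)|$.

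Average $O(\tau^{-2}\log N)$ independent copies of $\zeta e(-n\cdot X)$. By Hoeffding's inequality and a union bound over $I_N$, some such average is within $\tau/4$ of $\wh g(n)$ for all $n\in I_N$. Rounding each $\zeta$ and each $X$ to a fixed grid of mesh $N^{-d-2}$ changes the average by at most $\tau/4$. Hence there is a fixed family of at most $\exp(O(\tau^{-2}\log^2N))$ functions on $I_N$ such that every $\wh g$ with $\|g\|_1\le1$ is uniformly within $\tau/2$ of one of them.

Approximating both $\wh g$ and $\wh h$, we see that every $\psi$ is uniformly within $\tau$ of some $\psi'$ from a fixed family whose size obeys a bound of the same form. The set $E=\{n\in I_N:\psi'(n)>2\tau\}$ satisfies
\begin{equation}\label{sandwich}
\{n\in I_N:\psi(n)>3\tau\}\subset E\subset\{n\in I_N:\psi(n)>\tau\}.
\end{equation}
For some $L=L(d)\ge1$, there are at most $\exp(L\tau^{-2}\log^2N)$ possible sets $E$.

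For each fixed $E$ we have $\E\exp|\Ga\cap E|\le\exp(2\theta|E|)$. By Markov's inequality,
\[
|\Ga\cap E|\le2\theta|E|+2L\tau^{-2}\log^2N
\]
except with probability $\exp(-2L\tau^{-2}\log^2N)$. A union bound shows that, with probability tending to $1$, this holds for all $\tau$ and all the sets $E$ at once.

Assume this event. The values $\psi(n)\le6N^{-d}$ contribute $O(1)$ to $\sum_{n\in\Ga}\psi(n)^2$. Every other value lies in $(3\tau,6\tau]$ for one of our $\tau$. So by \eqref{sandwich},
\begin{align*}
\sum_{n\in\Ga}\psi(n)^2&\ll1+\sum_\tau\tau^2\,\#\{n\in\Ga:\psi(n)>3\tau\}\\
&\ll\theta\sum_\tau\tau^2\,\#\{n\in I_N:\psi(n)>\tau\}+(\log N)^3\\
&\ll\theta\sum_{n\in I_N}\psi(n)^2+(\log N)^3 .
\end{align*}
This proves the lemma.

\section{Cases when the majorant property holds, and when it fails}

\subsection{Corollary \ref{cor_moment}: the moment curve}

For $p\in2\N$, every set has $B_p=1$, as one sees by applying Parseval's identity to $f^{p/2}\prec F^{p/2}$. Bourgain, Demeter and Guth \cite[\S4]{BDG16} proved that $K_{d(d+1)}(\Ga_N)\ll_{d,\ep}N^\ep$. Since $K_p$ is non-decreasing in $p$, part (i) follows from \eqref{trivial}.

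Now let $p>d(d+1)$, $p\notin2\N$. The set $\Ga_N$ lies in $\prod_{i=1}^d[1,N^i]$, so Lemma \ref{lem_basic}(c) gives
\[
K_p^\circ(\Ga_N)\gg_dN^{\frac12-\frac{d(d+1)}{2p}}.
\]
By \eqref{main2}, $B_p^\circ(\Ga_N)>2N^\eta$ for all large $N$. Passing to the real or the imaginary parts of the coefficients costs a factor of at most $2$. By convexity of the norm, real coefficients in $[-1,1]$ may then be replaced by signs. This proves (ii).

Deng, Fan, Guo, Guo and Luo \cite[Cor.~1.2]{DFGGL26} proved that the parabola is a $\Lambda(p)$ set for $2<p<6$. This gives the majorant property in that range. For $p>6$, $p\notin2\N$, the property fails by (ii). This proves (iii).

\subsection{Dense sets}\label{sec_dense}

Let $p>2$, $p\notin2\N$. By Lemma \ref{lem_basic}(c) and \eqref{main2}, every non-empty $\Ga\subset I_N$ satisfies
\[
B_p^\circ(\Ga)\gg_{p,d,\ep}\big(|\Ga|^{1/2}N^{-d/p}\big)^{\sigma^\circ(p)-\ep}\qquad(0<\ep<\sigma^\circ(p)).
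\]
So if $\eta>0$ is fixed, every set of at least $N^{2d/p+\eta}$ points in $I_N$ has a subset whose flat constant is a power of $N$. Theorem \ref{thm_random} shows that the threshold $N^{2d/p}$ is sharp.

If $|\Ga|=N^{d-o(1)}$, comparison with \eqref{cube} gives
\[
B_p^\circ(\Ga)=N^{d(1/2-1/p)\sigma^\circ(p)+o(1)}.
\]
For example, the primes up to $N$ have bounded flat constant by Green's theorem \cite{Gre05}. Yet they contain a subset whose flat constant is, up to a factor $N^{o(1)}$, the largest possible in $[1,N]$.

\subsection{Unions, and dependence on $p$}

Theorem \ref{thm_char} carries the theory of $\Lambda(p)$ sets over to the majorant property. Let $p>2$, $p\notin2\N$. The union of two $\Lambda(p)$ sets is a $\Lambda(p)$ set, so the sets with the majorant property on $L^p$ are closed under finite unions. A $\Lambda(p)$ set is a $\Lambda(r)$ set for $2<r<p$, so the majorant property on $L^p$ implies the majorant property on $L^r$ for all $2\le r\le p$.

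Nothing follows for larger non-even exponents. Bourgain \cite{Bou89} constructed a $\Lambda(p)$ set of integers that is not a $\Lambda(r)$ set for any $r>p$. By Theorem \ref{thm_char}, this set has the majorant property on $L^r$, for $r\ge2$, exactly when $r\le p$ or $r\in2\N$.

\end{document}
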